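# Optimal Online Regression over Besov Spaces for Every Design and Every Smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online regression with adversarial convex losses against the Besov spaces $B^s_{pq}$. Existing guarantees require $s>d/p$, concern the worst input sequence, and lose logarithmic factors. For all $s>0$ and $p,q>1$, we determine the minimax regret up to constants on every deterministic or independent random design. It is an explicit functional of the design, and one coin-betting algorithm attains it without knowing the design. The same algorithm attains the exact rate against smoothed adversaries. Adapting to $(s,p,q)$ costs a constant when $s>d/p$, whereas for $s<d/p$ it can cost the square root of a logarithm and never costs more. For exp-concave losses, we give an adaptive algorithm that covers unbounded competitors and attains the exact smoothed rates outside some boundary cases.

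## 1 Introduction

In online regression, a learner receives inputs $x_1,\dots,x_T$ one at a time. After seeing $x_t$ it predicts $\hat y_t\in\mathbb R$, and a convex loss $\ell_t$ is revealed. Its regret against a function $f$ is
$$R_T(f)=\sum_{t=1}^T\ell_t(\hat y_t)-\sum_{t=1}^T\ell_t(f(x_t)).$$

Liautaud, Gaillard and Wintenberger [18] gave adaptive algorithms for $f\in B^s_{pq}$ with $s>d/p$. Up to logarithms, their regret is $T^{\max(1/2,\,1-s/d)}$ for convex losses and $T^{\max(d/(2s+d),\,1-s/d)}$ for exp-concave losses. They leave open the range $s\le d/p$, which contains discontinuous and unbounded functions. They ask whether regret $T^{1-1/p}$ can be attained for $s<d/p$, and suggest that the distribution of the inputs should enter the analysis.

We show that a single quantity governs both ranges. Let $\mu(Q)$ be the expected number of inputs in a set $Q$, let $\mathcal D_j$ be the family of dyadic cubes of side $2^{-j}$, and let $p',q'$ be the conjugate exponents. Define
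$$\Phi(\mu)=\Phi_{s,p,q}(\mu)=\Big\|\Big(2^{-j(s-d/p)}\big\|(\omega(\mu(Q)))_{Q\in\mathcal D_j}\big\|_{p'}\Big)_{j\ge0}\Big\|_{q'},\qquad \omega(m)=\min(m,\sqrt m).$$
For $p,q>1$, the minimax regret over the unit ball is of order $\Phi(\mu)$ on each independent design (Theorem 1). The worst case over $\mu$ gives the convex rates of [18], with a logarithm only at $s=d/2$, where its power is exact. The question about $T^{1-1/p}$ has a negative answer, even for uniform inputs.

**Multiscale and parameter-free methods.** As in [18], we give each coefficient of a multiscale expansion its own one-dimensional parameter-free learner [20, 22]. The proof in [18] already bounds the regret coefficient by coefficient, up to logarithms, and Theorem 2(b) is close to it. Two new ingredients give constant factors. Each learner's initial wealth is the increase it causes in the observed complexity, and no cube is learned before it has been visited several times.

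**Online nonparametric regression.** Besov competitors were studied by Vovk [26]. Rakhlin and Sridharan [23] obtained worst-case rates non-constructively, and algorithms for Hölder and Sobolev classes appear in [14, 27]. The sequel [19] to [18] concerns batch estimation and also assumes $s>d/p$. Table 1 compares the guarantees for convex losses.

*Table 1. Regret over the unit ball for convex Lipschitz losses.*

| Result | Range | Inputs | Uses $(s,p,q)$ | Regret |
|---|---|---|---|---|
| [18], Theorem 1 | $s>d/p$ | any sequence | no | $\tilde O(T^{\max(1/2,1-s/d)})$ |
| Theorem 2(a) | $s>d/p$ | any sequence | no | $O(\Phi(\mu))$ |
| Theorem 1(b) | $s>0$, $p,q>1$ | independent | yes | $O(\Phi(\mu))$ |
| Theorem 2(b) | $s>0$, $(s,q)\ne(d/p,1)$ | any process | no | $O(\Phi(\mu)\sqrt{\log\Phi(\mu)})$ |
| Theorem 1(a) | $s>0$ | independent, known law | yes | $\Omega(\Phi(\mu))$ |

**Adaptivity to the inputs.** Sequence-dependent regret bounds include those of adaptive gradient methods [11, 21]. The closest result is ZigZag, by Foster, Rakhlin and Sridharan [13]. For a known UMD norm, it gives a randomized strategy whose regret is of the order of the empirical Rademacher complexity, up to an additive logarithm. This applies to individual sequences when $s>d/p$ and $1<p,q<\infty$ are known. Its explicit version requires a Burkholder function and loses a factor $\log^2T$.

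Inputs with bounded densities are the subject of smoothed online learning [24, 2, 1, 3]. The general bounds there use Rademacher complexities, fat-shattering dimensions or pseudo-dimensions. For $s<d/p$, these are infinite for a Besov ball, which interpolates arbitrary values at finitely many points.

**Context and notation.** Let $\mathcal X=[0,1)^d$ and $T\ge2$. The losses may depend on everything that has happened so far. Outside Section 4 they are convex and $G$-Lipschitz, with $G$ known.

The *design* is the law of $(x_1,\dots,x_T)$. Its *intensity* is $\mu(A)=\mathbb E\,n_A$, where $n_A=\#\{t:x_t\in A\}$. A design is *independent* if each $x_t$ is drawn from a fixed law $P_t$, independently of the past. This includes i.i.d. inputs and every individual sequence. A design is *$\kappa$-smooth* if the law of $x_t$ given the earlier inputs has Lebesgue density at most $\kappa$.

For random designs we bound $\mathbb E R_T(f)$ for each fixed $f$, which is the oblivious regret of [1]. By the interpolation property above, a competitor chosen after the inputs cannot be handled when $s<d/p$. Our algorithms are deterministic, so bounds for individual sequences hold for all $f$ at once and against adaptive adversaries.

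We write $\gamma=s/d$ and fix an integer $S>s$. The constants $c,C>0$ depend only on $d,S,s,p,q$ unless stated otherwise.

## 2 Background and function representation

**Local polynomial expansion.** For $Q=2^{-j}(k+[0,1)^d)\in\mathcal D_j$, consider the $D=S^d$ functions
$$\varphi_{Q,\alpha}(x)=(2^jx-k)^\alpha\,\mathbf 1_Q(x)\in[0,1],\qquad \alpha\in\{0,\dots,S-1\}^d.$$
Let $\Pi_j$ be the orthogonal projection onto the span of these functions at level $j$, and let $\Pi_{-1}=0$. Write
$$f_j=\Pi_jf-\Pi_{j-1}f=\sum_{Q\in\mathcal D_j}\sum_\alpha\theta_{Q,\alpha}\varphi_{Q,\alpha},\qquad \theta_Q=\max_\alpha|\theta_{Q,\alpha}|.$$
For lower bounds, fix $\phi\in C_c^\infty((-1,2)^d)$ with $0\le\phi\le1$ and $\phi=1$ on $[0,1]^d$. Set $\phi_Q(x)=\phi(2^jx-k)$.

**Besov spaces.** Let $w_S(f,\cdot)_p$ be the $L^p$ modulus of smoothness of order $S$. We use the norm
$$\|f\|_B=\|f\|_p+\big\|(2^{js}w_S(f,2^{-j})_p)_{j\ge0}\big\|_q,$$
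which is equivalent to the usual wavelet norm [4]. Put $a_j=2^{-j(s-d/p)}$. For an array $z=(z_Q)$ with levels $z_j=(z_Q)_{Q\in\mathcal D_j}$, define the dual pair of norms
$$\|z\|=\big\|(a_j^{-1}\|z_j\|_p)_j\big\|_q,\qquad \|z\|_*=\big\|(a_j\|z_j\|_{p'})_j\big\|_{q'}.$$
The following facts are classical; Appendix A recalls their proofs.

**Lemma 1.** *Let $0<s<S$ and $1\le p,q\le\infty$. Then $\|\theta\|\le C\|f\|_B$. For every finitely supported array $h$, we have $\|\sum_Qh_Q\phi_Q\|_B\le C\|h\|$.*

**Values of irregular competitors.** We have $\Phi(\mu)=\|(\omega(\mu(Q)))_Q\|_*$, and level zero gives $\Phi(\mu)\ge\sqrt T$. By duality,
$$\sum_Q\theta_Q\,\omega(\mu(Q))\le\|\theta\|\,\Phi(\mu).\tag{1}$$
Since $\mu(Q)\le\sqrt T\,\omega(\mu(Q))$, the series $\sum_jf_j$ converges absolutely in $L^1(\mu)$ whenever $\Phi(\mu)<\infty$. We take its sum as the value of $f$. It agrees with $f$ almost everywhere and at all points of continuity. All our lower bounds use $C^\infty$ competitors.

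## 3 Design-optimal online multiscale regression

### 3.1 Algorithm: Multiscale Betting

**One-dimensional bettors.** A *bettor* with horizon $m$ and endowment $\epsilon$ uses the potential
$$F_i(z)=\epsilon\sqrt{\tfrac m{m+i}}\,\exp\Big(\frac{z^2}{2(m+i)}\Big).$$
Having received $g_1,\dots,g_{i-1}\in[-1,1]$ with sum $-z$, it plays $w_i=\frac12(F_i(z+1)-F_i(z-1))$. This type of rule comes from [20, 22]. Its regret against zero is at most $\epsilon$, and a smaller endowment increases its regret against other points. The difficulty is to divide the endowments among infinitely many coefficients.

> **Algorithm 1: Multiscale Betting at time $t$.** The inputs are a set of levels $\mathcal J$, a power of two $K$, and an endowment rule.
>
> 1. For each $j\in\mathcal J$ in increasing order, let $Q\in\mathcal D_j$ contain $x_t$, and let this be the $m$-th visit to $Q$. If $m\ge K$ is a power of two, *open the epoch* $e=(Q,m)$: replace the bettors of $Q$ by $D$ new ones, each with horizon $m$ and endowment $\epsilon_e$.
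> 2. Predict $\hat y_t=\sum_{Q,\alpha}w_{Q,\alpha}\varphi_{Q,\alpha}(x_t)$. Here $w_{Q,\alpha}$ is the current play of bettor $(Q,\alpha)$, or zero if $Q$ has no bettors.
> 3. Receive $g_t\in G^{-1}\partial\ell_t(\hat y_t)$. For each $Q\ni x_t$, pass $g_t\varphi_{Q,\alpha}(x_t)$ to bettor $(Q,\alpha)$.

**Endowment rules.** Suppose $p,q>1$ and put $r=\max(p',q')$. For a finite set $E$ of epochs, let
$$N_j(E)=\sum_{(Q,m)\in E,\ Q\in\mathcal D_j}m^{p'/2},\qquad H(E)=\Big(\sum_ja_j^{q'}N_j(E)^{q'/p'}\Big)^{1/q'}.$$
The *marginal rule* with scale $L>0$ is
$$\epsilon_e=L\big(H(E\cup\{e\})-H(E)\big),$$
where $E$ is the set of epochs opened before $e$. We use it with $K$ the least power of two that is at least $r+1$. We take $\mathcal J=\mathbb N$ if $s\le d/p$, and $\mathcal J=\{0,\dots,\lceil(\log_2T)/(s-d/p)\rceil\}$ otherwise.

The *universal rule* gives $\epsilon_e=t^{-2}(j+1)^{-2}$ to an epoch opened at time $t$ on level $j$. We use it with $K=1$ and $\mathcal J=\mathbb N$.

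**Combining levels.** To adapt at constant cost, we learn a direction and a magnitude on each level. This uses the reductions of Cutkosky and Orabona [6] and the additive combination of Cutkosky [5].

> **Algorithm 2: Adaptive Multiscale Betting.** The inputs are $T$ and a scale $L>0$. Consider all pairs $(j,\tilde p)$ with $j\le\lceil\log_2^2T\rceil$ and $1/\tilde p\in\{k/(2j+2):0\le k\le j+1\}$.
>
> 1. Each pair runs Algorithm 1 with $\mathcal J=\{j\}$, $K=1$, and the marginal rule for $p=q=\tilde p$, scale $1$, and $a_j$ replaced by $1$. Let $v_t$ be its output, and let $\bar v_t$ be $v_t$ clipped to $[-D,D]$.
> 2. Each pair also runs a bettor $w_t$ with horizon $T$ and endowment $L\sqrt T(j+2)^{-3}$.
> 3. Predict the sum $\hat y_t$ of $w_t\bar v_t$ over all pairs, and receive $g_t\in G^{-1}\partial\ell_t(\hat y_t)$.
> 4. In each pair, pass $g_t\bar v_t/D$ to the bettor. Pass $\tilde g_t=g_t\mathbf 1\{g_t(v_t-\bar v_t)\ge0\}$ to the copy of Algorithm 1.

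### 3.2 Regret analysis of Multiscale Betting

For an independent design, let $\mathcal R(L)$ be the infimum over learners of the supremum of $\mathbb ER_T(f)$ over loss strategies and $\|f\|_B\le L$. These learners may randomize and may know the design and all parameters.

**Theorem 1 (Minimax regret on every design).** *Let $0<s<S$ and $L>0$. Consider any independent design, with intensity $\mu$.*

*(a) For all $1\le p,q\le\infty$, we have $\mathcal R(L)\ge cGL\,\Phi(\mu)$, already for absolute losses.*

*(b) Let $p,q>1$ and $\Phi(\mu)<\infty$. Algorithm 1 with the marginal rule satisfies, for every $f\in B^s_{pq}$,*
$$\mathbb ER_T(f)\le CG\,\Lambda(f)\,\Phi(\mu),\qquad \Lambda(f)=L+\|f\|_B\sqrt{\log(e+\|f\|_B/L)}.$$

*In particular, $\mathcal R(L)\asymp GL\,\Phi(\mu)$ for $p,q>1$, with constants independent of the design.*

The proof is in Appendix B. The next result, proved in Appendix C, removes the knowledge of $(s,p,q)$.

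**Theorem 2 (Adaptivity).** *Let $0<s<S$, $1\le p,q\le\infty$ and $f\in B^s_{pq}$.*

*(a) If $s>d/p$, then on every sequence, with $\mu=\sum_t\delta_{x_t}$, Algorithm 2 satisfies*
$$R_T(f)\le CG\big(\|f\|_B\,\Phi(\mu)+\Lambda(f)\sqrt T\big).$$

*(b) Suppose $(s,q)\ne(d/p,1)$. On every design with $\Phi(\mu)<\infty$, independent or not, Algorithm 1 with the universal rule satisfies*
$$\mathbb ER_T(f)\le CG\Big(1+\|f\|_B\,\Phi(\mu)\sqrt{\log(e+\|f\|_B+\Phi(\mu))}\Big).$$

Part (a) strengthens Theorem 1 of [18] on its whole range. On each sequence and each ball of radius $L$, Algorithm 2 is within a constant of the best learner that knows both in advance. Explicit rates follow by maximizing $\Phi$; see Appendix D.

**Corollary 1 (Exact rates).** *Let $p,q>1$ and $1\le\kappa<\infty$. The minimax regret over $\kappa$-smooth designs and $\|f\|_B\le L$ is of order $GL\,\Gamma$, where*
$$\Gamma=\kappa^{(1/p-\gamma)_+}\;T^{\max(1/2,\,1-\gamma)}\,\big(1+\mathbf 1_{\gamma=1/2}\log T+\mathbf 1_{\gamma=1/p}\log\kappa\big)^{1-1/q}.$$
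*The algorithm of Theorem 1(b) attains it without knowing $\kappa$. If $s>d/p$, then $\Gamma$ does not depend on $\kappa$, and $\Phi(\mu)\le C\Gamma$ for all $\mu$ and all $p,q\ge1$.*

**The unbounded case.** Let $s<d/p$. For uniform i.i.d. inputs the minimax regret is at least $cGLT^{1-s/d}$, so $T^{1-1/p}$ is unattainable. For deterministic inputs, even equally spaced ones, $\Phi(\mu)=\infty$.

For i.i.d. inputs with law $P$ and $p,q>1$, Theorem 1 also decides learnability. If $\|(P(Q))_Q\|_*=\infty$, then $\mathcal R(L)=\infty$ for every $T$. Otherwise $\mathcal R(L)=o(T)$, by dominated convergence.

**Low-dimensional inputs.** Suppose that $P$ charges $O(2^{jd_0})$ cubes of level $j$, each with mass $O(2^{-jd_0})$, where $d_0>0$. Put $\bar s=s-(d-d_0)/p$. Level $j$ contributes the order $2^{j(d_0-\bar s)}\omega(T2^{-jd_0})$ to $\Phi(TP)$. Hence $\Phi(TP)\asymp T^{\max(1/2,\,1-\bar s/d_0)}$ whenever $\bar s>0$ and $\bar s\ne d_0/2$.

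**Sharpness.** The following proposition is proved in Appendix E. It shows that Theorem 1(b) cannot be extended to $q=1$ or to $p=1$ in general. It also shows that both the exception and the logarithm in Theorem 2(b) are needed.

**Proposition 1.** *Let $G=1$ and let $T$ be large.*

*(i) If $s\le d/p$, every learner has expected regret at least $cT$ on some sequence, against some $f$ with $\|f\|_B\le1$ and $0\le f\le1$. Yet for $(s,q)=(d/p,1)$, every $\mu$ satisfies $\Phi(\mu)\le T^{\max(1/2,1-1/p)}$.*

*(ii) If $p=1$ and $s<d/2$, uniform i.i.d. inputs have $\Phi(\mu)\le CT^{1-\gamma}$ and $\mathcal R(1)\ge cT^{1-\gamma}(\log T)^\gamma$.*

*(iii) Let $d/2<s<d/p$ and $s<s_1<S$. There is an i.i.d. design on which every learner has regret at least $c\,\Phi_{\sigma,p,q}(\mu)\sqrt{\log T}$ over the unit ball of $B^\sigma_{pq}$, for some $\sigma\in\{s,s_1\}$. Here $c$ also depends on $s_1$.*

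**Complexity.** Algorithm 1 takes $O(D)$ arithmetic operations per level and round, since $H$ can be updated incrementally. Algorithm 2 takes $O(D\log^4T)$ per round. With the marginal rule and $s\le d/p$, only the finitely many cubes that contain two inputs need to be stored. The universal rule can be truncated at any depth beyond the level $J$ of Appendix C. For $s\le d/p$ and a $\kappa$-smooth design, $J\le d^{-1}\log_2(\kappa T)$.

## 4 Adaptive learning with exp-concave losses

**Assumption 1.** *Each $\ell_t$ is convex on $\mathbb R$ and has a minimizer in $[-1,1]$. On $[-2,2]$ it is $G$-Lipschitz and $\eta$-exp-concave.*

The square loss with responses in $[-1,1]$ satisfies this assumption. Competitors need not be bounded.

### 4.1 Sparse Multiscale Weights

We use exponential weights with a heavy-tailed sparsity prior, in the spirit of [7, 15], and the quadratic surrogate of [16, 12].

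**The prior.** Draw $(j_0,l_0,k_0)\in\mathbb N^3$ with probability proportional to $((1+j_0)(1+l_0)(1+k_0))^{-2}$. Given this triple, draw the coefficients of $h=\sum_{Q,\alpha}\vartheta_{Q,\alpha}\varphi_{Q,\alpha}$ independently. For each $l\ge0$, a coefficient of level $j$ is set to $2^{-l}\zeta$ with probability
$$\varpi_{j,l}=2^{-1-k_0}\,2^{-|j-j_0|}\,8^{-|l-l_0|},$$
where $\mathbb P(\zeta=z)\propto(1+|z|)^{-4}$ on $\mathbb Z$. With the remaining probability it is set to zero. At each $x$, the sum $h(x)$ has finitely many nonzero terms almost surely. Call this prior $\pi_1$.

Let $\chi$ be the odd function equal to $u$ on $[0,1]$ and to $1+\tanh(u-1)$ on $[1,\infty)$. Put $\beta=\min(\eta/4,1/(32G))$.

> **Algorithm 3: Sparse Multiscale Weights at time $t$.**
>
> 1. Predict $\hat y_t=\mathbb E_{h\sim\pi_t}\chi(h(x_t))$ and receive $\ell_t'\in\partial\ell_t(\hat y_t)$.
> 2. Put $z_t(u)=\beta\ell_t'\cdot(\chi(u)-\hat y_t)$ and $\lambda_t=z_t+z_t^2$.
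> 3. Update $d\pi_{t+1}\propto e^{-\lambda_t(h(x_t))}d\pi_t$.

### 4.2 Regret guarantees

The counterpart of $L\Phi(\mu)$ is
$$\Psi(\mu,L)=\sup_j\ \sup_{h\ge0,\ \|h_j\|_p\le La_j}\ \sum_{Q\in\mathcal D_j}\min\big\{1,\ (1\wedge h_Q)\,\omega(\mu(Q))\big\}.$$

**Theorem 3.** *Let $0<s<S$, $1\le p,q\le\infty$ and $L\ge1$, and let Assumption 1 hold.*

*(a) On every independent design, the minimax regret over $\|f\|_B\le L$ for the square loss is at least $c\,\Psi(\mu,L)$.*

*(b) Consider any design with $\max(L,\Phi_{s_0,p,q}(\mu))\le T^A$ for some $s_0\in(0,s)$. For $\|f\|_B\le L$, Algorithm 3 satisfies*
$$\mathbb ER_T(f)\le C\beta^{-1}\,\Psi(\mu,L)\log^2T,$$
*where $C$ also depends on $s_0$ and $A$.*

*(c) Let $\gamma\notin\{1/2,1/p\}$, and let $p>1$ if $\gamma<1/2$. Put $L_\kappa=L\kappa^{(1/p-\gamma)_+}$. On every $\kappa$-smooth design, and on every design if $s>d/p$, Algorithm 3 satisfies, for $\|f\|_B\le L$,*
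$$\mathbb ER_T(f)\le C\beta^{-1}\begin{cases}\min\{T,\ (L_\kappa^2T)^{d/(2s+d)}\}&\text{if }s>d/2,\\ \min\{T,\ L_\kappa T^{1-s/d}\}&\text{if }s<d/2.\end{cases}$$
*For the square loss, this is the minimax rate up to constants.*

The proof is in Appendix F. For $L$ polynomial in $T$, the hypothesis of (b) holds for all designs if $s>d/p$. It also holds for $\kappa$-smooth designs with $\kappa$ polynomial in $T$. Under this hypothesis, a truncation of Algorithm 3 runs in polynomial time and keeps both upper bounds.

## Conclusion and perspectives

For convex losses and $p,q>1$, the functional $\Phi$ gives the minimax regret for every positive smoothness and every independent design. Not knowing the design costs only a constant.

Two gaps remain. When $s\le d/p$ and $\min(p,q)=1$, our general bounds differ by the square root of a logarithm, outside the corner of Proposition 1(i). For the square loss on a given design, they differ by $\log^2T$, under the hypothesis of Theorem 3(b).

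# Appendix

## A Proof of Lemma 1

Whitney's inequality, summed over $\mathcal D_j$, states that the $L^p$ distance from $f$ to the range of $\Pi_j$ is at most $Cw_S(f,2^{-j})_p$ [9, 8]. The projections $\Pi_j$ are uniformly bounded on $L^p$. Hence $\|f_0\|_p\le C\|f\|_p$ and $\|f_j\|_p\le Cw_S(f,2^{1-j})_p$ for $j\ge1$. Equivalence of norms on polynomials gives $\|\theta_j\|_p\le C2^{jd/p}\|f_j\|_p$, which proves the first claim.

The second claim is the easy half of the atomic decomposition [10]. Put $u_j=\sum_{Q\in\mathcal D_j}h_Q\phi_Q$. By bounded overlap, the derivatives of $u_j$ of order $k\le S$ have $L^p$ norm at most $C2^{jk-jd/p}\|h_j\|_p$. Therefore
$$2^{is}w_S(u_j,2^{-i})_p\le C\min\{2^{(i-j)s},2^{-(i-j)(S-s)}\}\,a_j^{-1}\|h_j\|_p.$$
Sum over $j$ and apply Young's convolution inequality in $\ell^q$. Finally, $\sum_j\|u_j\|_p\le C\|h\|$ because $s>0$. ∎

## B Proof of Theorem 1

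We begin with the upper bound (b).

**Step 1: Regret of one bettor.** After $n\le m$ rounds, for every $u\in\mathbb R$,
$$\sum_{i\le n}g_i(w_i-u)\le\epsilon+|u|\min\Big\{n,\ \sqrt{8m\log_+(2|u|\sqrt m/\epsilon)}\Big\}.\tag{2}$$
Indeed, $F_i(z)=\epsilon\,\mathbb Ee^{Uz-iU^2/2}$ for $U\sim\mathcal N(0,1/m)$. Convexity and $\cosh U\le e^{U^2/2}$ give $F_i(z-g_i)\le F_{i-1}(z)-g_iw_i$. With $z=-\sum_{i\le n}g_i$, the left side of (2) is thus at most $\epsilon+|uz|-F_n(z)$. This gives the first bound.

For the second, put $v=|z|/\sqrt m$. Then $F_n(z)\ge\epsilon e^{v^2/4}/\sqrt2$ and $v\le\sqrt2e^{v^2/8}$. So $|uz|>F_n(z)$ forces $e^{v^2/8}\le2|u|\sqrt m/\epsilon$.

**Step 2: Every set of epochs is well endowed.** Suppose that the set $\mathcal E$ of opened epochs is finite and nonempty. Write $H=H(\mathcal E)$, $N_j=N_j(\mathcal E)$ and $\epsilon(E)=\sum_{e\in E}\epsilon_e$. Telescoping gives $\epsilon(\mathcal E)=LH$. We claim that, whatever the order of opening,
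$$\epsilon(E)\ge\frac{LH}r\Big(\frac{H(E)}H\Big)^r\qquad\text{for all }E\subset\mathcal E.\tag{3}$$

For levels with $N_j>0$, let $b_j=N_j(E)/N_j$. An epoch of level $j$ moves the running value of $N_j(\cdot)$ across a subinterval of $[0,N_j]$. The epochs of $E$ sweep a set $I_j$ of length $b_jN_j$. For $0\le y\le x\le H$ we have $x^{q'}-y^{q'}\le q'H^{q'-1}(x-y)$. Hence
$$\epsilon(E)\ge\frac L{q'H^{q'-1}}\sum_ja_j^{q'}\int_{I_j}\frac{q'}{p'}\,v^{q'/p'-1}\,dv.$$
If $q'\ge p'$, the integrand is nondecreasing and the integral is at least $(b_jN_j)^{q'/p'}$. Otherwise the integrand is decreasing and the integral is at least $\frac{q'}{p'}b_jN_j^{q'/p'}$. In both cases it is at least $\frac{q'}rb_j^{r/p'}N_j^{q'/p'}$.

The weights $\pi_j=a_j^{q'}N_j^{q'/p'}/H^{q'}$ sum to one. By Jensen's inequality,
$$\epsilon(E)\ge\frac{LH}r\sum_j\pi_jb_j^{r/p'}\ge\frac{LH}r\Big(\sum_j\pi_jb_j^{q'/p'}\Big)^{r/q'},$$
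which is (3).

**Step 3: A pathwise bound.** In this step, all sums and norms are restricted to the levels in $\mathcal J$. Put $Z_Q=\sqrt{n_Q}\,\mathbf 1\{n_Q\ge K\}$, and $y_e=\theta_Q\sqrt m$ for $e=(Q,m)$. A sum of square roots of distinct powers of two is at most four times its largest term. With duality, this gives
$$H\le4\|Z\|_*,\qquad y(E):=\sum_{e\in E}y_e\le4\|\theta\|H(E).$$

Let $Y=4\|\theta\|H$, $A=4r\|\theta\|/L$ and $E_v=\{e:y_e>v\epsilon_e\}$. Then $\epsilon(E_v)\le Y/v$. By (3), $H(E_v)\le H(A/v)^{1/r}$, so $y(E_v)\le Y\min\{1,(A/v)^{1/r}\}$. It follows that
$$\sum_ey_e\log_+\frac{2y_e}{\epsilon_e}=\int_{1/2}^\infty y(E_v)\frac{dv}v\le Y\big(r+\log_+(2A)\big).$$

Now sum (2) over epochs and over $\alpha$, with $u=\theta_{Q,\alpha}$, and apply Cauchy–Schwarz with weights $y_e$. Each of the first $K-1$ visits to $Q$ costs at most $D\theta_Q$. For an absolute constant $C_0$, we obtain
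$$\sum_tg_t\Big(\hat y_t-\sum_{j\in\mathcal J}f_j(x_t)\Big)\le D\sum_Q\theta_Q\min(n_Q,K-1)+C_0D\|Z\|_*\Big(L+\|\theta\|\sqrt{r+\log(1+\|\theta\|/L)}\Big).\tag{4}$$
This also holds if $\mathcal E$ is empty. The argument applies to any power of two $K$, any positive weights $a_j$, and any $g_t\in[-1,1]$.

**Step 4: Taking expectations.** If $s>d/p$, finitely many epochs are opened. Since $\theta_Q\le a_j\|\theta\|$, the levels beyond $J=\max\mathcal J$ contribute at most
$$D\sum_{j>J}\sum_{Q\in\mathcal D_j}\theta_Qn_Q\le CT2^{-J(s-d/p)}\|\theta\|\le C\|\theta\|.\tag{5}$$
If $s\le d/p$, an atom of $\mu$ would make $\Phi(\mu)$ infinite, because $q'<\infty$. The inputs are therefore almost surely distinct. As $K\ge2$, again finitely many epochs are opened.

We have $\mathbb E\min(n_Q,K)\le\min(\mu(Q),K)\le\sqrt K\,\omega(\mu(Q))$. By (1), the first term of (4) has expectation at most $C\|\theta\|\Phi(\mu)$.

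For the second term we use a moment bound. Suppose a count $n$ satisfies $\mathbb P(n\ge k)\le m^k/k!$ for all $k$. Then, for $\tau\ge0$,
$$\mathbb E[n^\tau\mathbf 1\{n\ge r\}]\le C_\tau\begin{cases}m^r&\text{if }m\le1,\\ m^\tau&\text{if }m\ge1.\end{cases}\tag{6}$$
For $m\le1$, sum $k^\tau m^k/k!$ over $k\ge r$. For $m\ge1$, use $\mathbb P(n\ge k)\le2^{-k}$ for $k\ge6m$.

By independence and a union bound over sets of $k$ rounds, (6) applies to $n_Q$ with $m=\mu(Q)$. Taking $\tau=r/2$ gives $\|Z_Q\|_{L^r}\le C\omega(\mu(Q))$. This is where the waiting period is needed. Since $r\ge p',q'$, two applications of Minkowski's inequality give
$$\mathbb E\|Z\|_*\le\big\|(\|Z_Q\|_{L^r})_Q\big\|_*\le C\Phi(\mu).$$
By convexity, $R_T(f)\le G\sum_tg_t(\hat y_t-f(x_t))$. Together with (4), (5) and Lemma 1, this proves (b).

**Step 5: Hidden signs.** For the lower bound, we need labels that look like fair coins but correlate with a function chosen before the inputs.

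Fix a finite partition of $\mathcal X$ and a measurable map $\iota:\mathcal X\to\mathbb R$. Let $V_1,\dots,V_T$ be independent and uniform on $[0,1]$. If $x_t$ lies in the part $U$, set
$$u_t=\mu\{x\in U:\iota(x)<\iota(x_t)\}+V_t\,\mu\{x\in U:\iota(x)=\iota(x_t)\}.$$
By the randomized probability integral transform, $\sum_t\mathbb P(x_t\in U,\ u_t\in\cdot)$ is Lebesgue measure on $[0,\mu(U)]$. Call $b_t=(U,\lceil2u_t\rceil)$ the *block* of round $t$, and define
$$\mu_b=\sum_t\mathbb P(x_t\in\cdot,\ b_t=b),\qquad \nu_b=\sum_t\mathbb P(x_t\in\cdot,\ b_t=b)\prod_{t'<t}\mathbb P(b_{t'}\ne b).$$
Each $\mu_b$ has mass $1/2$, except that the last block of a part may be lighter. Hence $\mu_b/2\le\nu_b\le\mu_b$.

Let $A=U\cap\iota^{-1}(I)$ for an interval $I$. In the variable $u_t$, this set corresponds to an interval of length $\mu(A)$, which meets at most $2\mu(A)+2$ blocks. By Cauchy–Schwarz,
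$$\sum_b\mu_b(A)^2\ge\frac{\mu(A)^2}{2\mu(A)+2}\ge\frac{\omega(\mu(A))^2}4.\tag{7}$$

Draw independent fair signs $\xi_b$. Set $y_t=\xi_{b_t}$ if the block $b_t$ has not occurred before, and let $y_t$ be a fresh fair sign otherwise. Each value of $\xi$ defines an admissible adversary with the given design. After averaging over $\xi$, each $y_t$ is a fair sign independent of $\hat y_t$. For any bounded function $f$ determined by $\xi$,
$$\mathbb E\Big[\sum_ty_tf(x_t)\,\Big|\,\xi\Big]=X(f):=\sum_b\xi_b\nu_b(f).$$
Put $\sigma_Q^2=\sum_b\mu_b(\phi_Q)^2$. Khintchine's inequality, $\mathbb E|\sum_b\xi_bv_b|\ge\|v\|_2/\sqrt2$, gives
$$\mathbb E|X(\phi_Q)|\ge\sigma_Q/3.\tag{8}$$

**Step 6: Proof of (a).** Take the trivial partition and $\iota(x)=\sum_{j\ge1}i_j(x)2^{-jd}$. Here $i_j(x)\in\{0,\dots,2^d-1\}$ encodes the $j$-th binary digits of the coordinates of $x$. Each dyadic cube is the preimage of an interval. Since $\phi_Q\ge\mathbf 1_Q$, (7) gives $\sigma_Q\ge\omega(\mu(Q))/2$ for all $Q$.

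Let $h\ge0$ be finitely supported with $\|h\|\le cL$, and set
$$f_\xi=\sum_Qh_Q\operatorname{sign}(X(\phi_Q))\,\phi_Q.$$
By Lemma 1, $\|f_\xi\|_B\le L$. Use the losses $\ell_t(u)=G|u-My_t|$, with $M\ge\max_\xi\|f_\xi\|_\infty$. The learner's mean loss is at least $GM$ per round, while $\ell_t(f_\xi(x_t))=G(M-y_tf_\xi(x_t))$. The regret, averaged over $\xi$, is therefore at least
$$G\,\mathbb EX(f_\xi)\ge\frac G6\sum_Qh_Q\,\omega(\mu(Q)).$$
Some fixed $\xi$ attains at least this average. Taking the supremum over $h$ proves (a) by duality. ∎

## C Proof of Theorem 2

**Part (a).** Fix a level $j$. Let $\tilde p$ be the smallest exponent in its grid with $\tilde p\ge p$, and put $\rho_j=\|\theta_j\|_p$. Suppose $\rho_j>0$. The function $f_j/\rho_j$ takes values in $[-D,D]$, and its coefficient array has $\ell^{\tilde p}$ norm at most one.

For $|u|\le D$ we have $g_t(\bar v_t-u)\le\tilde g_t(v_t-u)$. This is immediate when $g_t(v_t-\bar v_t)\ge0$. Otherwise $\bar v_t=-D\operatorname{sign}(g_t)$, so the left side is nonpositive. Applying (4) with $K=1$ and $r\le2$ gives
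$$\sum_tg_t\big(\bar v_t-f_j(x_t)/\rho_j\big)\le C\big\|(\sqrt{n_Q})_{Q\in\mathcal D_j}\big\|_{\tilde p'}.$$

Write $w_t\bar v_t-f_j=(w_t-\rho_j)\bar v_t+\rho_j(\bar v_t-f_j/\rho_j)$. Apply (2) with $u=\rho_j$ to the selected pair of each level, and with $u=0$ to all other pairs. The endowments sum to at most $L\sqrt T$. The omitted levels are bounded as in (5). Hence
$$\frac{R_T(f)}{CG}\le L\sqrt T+\|\theta\|+\sum_j\rho_j\sqrt{T\log_+\frac{2\rho_j(j+2)^3}L}+\sum_j\rho_j\big\|(\sqrt{n_Q})_{Q\in\mathcal D_j}\big\|_{\tilde p'}.$$

We have $\rho_j\le a_j\|\theta\|$, and $a_j$ decays geometrically. So the first sum is at most $C\Lambda(f)\sqrt T$.

If $p<2$, then $\tilde p=2$ and the second sum is at most $C\|\theta\|\sqrt T$. If $p\ge2$, then $1/p-1/\tilde p\le1/(2j+2)$, so $\|\cdot\|_{\tilde p'}\le2^{d/2}\|\cdot\|_{p'}$ on $\mathbb R^{\mathcal D_j}$. Since $\sqrt{n_Q}=\omega(n_Q)$, the second sum is then at most $C\|\theta\|\Phi(\mu)$.

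**Part (b).** At most one epoch opens per round and level, so the endowments sum to less than $3$. Each play has absolute value at most $\epsilon_ee^T$, so the series defining $\hat y_t$ converges. Write $\Phi=\Phi(\mu)$, and call $Q$ *heavy* if $\mu(Q)\ge1$.

If $s>d/p$, let $J=\lceil(\log_2T)/(s-d/p)\rceil$. If $s\le d/p$, let $J$ be the last level that contains a heavy cube. In that case each level $j\le J$ contributes at least $a_j\ge1$ to the norm defining $\Phi$. Thus $J+1\le\Phi^{q'}$ if $q>1$, and $2^{J(d/p-s)}\le\Phi$ if $s<d/p$. Since $T\le\Phi^2$, in all cases $\log(J+1)\le C\log(e+\Phi)$.

A heavy cube has $\theta_Q\le\|\theta\|\Phi$ by (1). If its level is at most $J$, its epochs satisfy
$$\theta_Q\sqrt m/\epsilon_e\le\|\theta\|\,\Phi\,T^{5/2}(J+1)^2.$$
By (2), such a cube costs its endowments plus at most $C\theta_Q\sqrt{n_Q\log(e+\|\theta\|+\Phi)}$. Moreover $\mathbb E\sqrt{n_Q}\le\omega(\mu(Q))$.

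Any other cube costs its endowments plus at most $D\theta_Qn_Q$. If it is not heavy, $\mathbb En_Q=\omega(\mu(Q))$. Heavy cubes beyond level $J$ exist only when $s>d/p$, and are bounded by (5). Summing and using (1) finishes the proof. ∎

## D Proof of Corollary 1

**Step 1: Bounding $\Phi$.** This step holds for all $p,q\ge1$. Put $N=2^{jd}$ and $\bar m=T\min(1,\kappa/N)$, so that $\mu(Q)\le\bar m$ on $\mathcal D_j$. Since $\sum_{Q\in\mathcal D_j}\mu(Q)=T$,
$$\big\|(\omega(\mu(Q)))_{Q\in\mathcal D_j}\big\|_{p'}\le W_j:=\begin{cases}T^{1/p'}\bar m^{1/p}&\text{if }\bar m\le1,\\ T^{1/p'}\bar m^{1/p-1/2}&\text{if }\bar m>1,\ p\le2,\\ \sqrt T\,(N\wedge T)^{1/2-1/p}&\text{if }\bar m>1,\ p>2.\end{cases}$$
The last case uses only Hölder's inequality and $\omega(m)^{p'}\le m$.

As a function of $\log N$, the quantity $\log(a_jW_j)$ is concave and piecewise affine, and it starts at $\frac12\log T$. It has slope $1/p-\gamma$ over a length $\log\kappa$ and slope $1/2-\gamma$ over a length $\log T$, with the larger slope first. Afterwards its slope is $-\gamma$. Summing geometric series and counting the levels on the flat part gives $\|(a_jW_j)_j\|_{q'}\asymp\Gamma$. Hence $\Phi(\mu)\le C\Gamma$. For $s>d/p$, the same computation applies with $\kappa=\infty$.

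**Step 2: Dependent inputs.** The inputs of a smooth design are almost surely distinct. By the proof of Theorem 1(b), it suffices to show that $\mathbb E\|Z\|_*\le C\Gamma$. As $q'\le r$, this follows from $\mathbb E\|Z_j\|_{p'}^r\le CW_j^r$ for all $j$.

In the third case above, the bound holds pathwise because $Z_Q\le\omega(n_Q)$. For the other cases, let $n_t^+$ count the visits after time $t$ to the level-$j$ cube containing $x_t$. Smoothness gives $\mathbb P(n_t^+\ge k)\le\bar m^k/k!$. Over the visits to $Q$, the variable $n_t^+$ takes the values $0,\dots,n_Q-1$. Since $K\ge r+1$,
$$\|Z_j\|_{p'}^{p'}\le C\sum_t(n_t^+)^{(p'/2-1)_+}\mathbf 1\{n_t^+\ge r\}.$$
By (6), each summand has $L^{r/p'}$ norm at most $C\bar m^{p'}\le C\bar m^{p'-1}$ in the first case, and at most $C\bar m^{p'/2-1}$ in the second. The triangle inequality gives the claim.

**Step 3: Lower bound.** Choose integers $i,k$ with $2^{id}\le\kappa<2^{(i+1)d}$ and $2^{kd}\le T<2^{(k+1)d}$. If $p\le2$, draw the inputs i.i.d. uniformly from one cube of level $i$. If $p>2$, choose one subcube of level $k+i$ in each cube of level $k$, and draw uniformly from their union.

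Both designs are $\kappa$-smooth. At level $j$, their mass is shared equally among $M$ cubes, where $M\asymp\max(1,N/\kappa)$ and $M\asymp\max(N\wedge T,N/\kappa)$, respectively. In both cases $M^{1/p'}\omega(T/M)\asymp W_j$. Thus $\Phi(\mu)\asymp\Gamma$, and Theorem 1(a) applies. ∎

## E Proof of Proposition 1

**Part (i).** We embed thresholds and use the classical binary search argument [17]. By Lemma 1, the functions $\psi_k(x)=c\,\phi(2^kx)$ lie in the unit ball. At the point $(2^{-i},0,\dots,0)$, $i\ge1$, they take the value $c\,\mathbf 1\{k\le i\}$.

Draw $k$ uniformly from $\{1,\dots,2^T\}$, let the inputs perform a binary search for $k$, and use the losses $|u-\psi_k(x_t)|$. Each label is conditionally uniform on $\{0,c\}$. The expected regret is therefore at least $cT/2$ for some $k$.

For $(s,q)=(d/p,1)$, we have $\Phi(\mu)=\sup_j\|(\omega(\mu(Q)))_{Q\in\mathcal D_j}\|_{p'}$. The stated bound follows from $\omega(m)^{\min(p',2)}\le m$.

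**Part (ii).** The bound on $\Phi$ is Step 1 of Appendix D. Use the blocks of Step 6 of Appendix B. Choose $j$ such that $m=T2^{-jd}$ lies in $[\delta\log T,2^d\delta\log T)$, for a small constant $\delta$.

For $Q\in\mathcal D_j$, at most $Cm$ blocks have $\nu_b(\phi_Q)>0$. Each block charges at most two cubes of level $j$. We can therefore select $c2^{jd}$ cubes whose sets of blocks are pairwise disjoint. Independently for each selected cube, all its signs are positive with probability at least $2^{-Cm}\ge T^{-1/2}$.

With probability at least $1/2$, some cube thus has $X(\phi_Q)\ge m/2$. Take $f_\xi=c2^{j(d-s)}\phi_Q$ in that event and $f_\xi=0$ otherwise. As in Step 6, $\mathcal R(1)\ge\mathbb EX(f_\xi)\ge cT2^{-js}=cT^{1-\gamma}m^\gamma$.

**Part (iii).** The argument follows the lower bound for unconstrained learning in [25]. Draw the inputs uniformly from a cube $Q$ of level $j$, where $2^{jd}\le T<2^{(j+1)d}$. This design is $T$-smooth. By Step 1 of Appendix D, for some $\delta>0$,
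$$\Phi_{s,p,q}(\mu)\le Ca_j\sqrt T,\qquad \Phi_{s_1,p,q}(\mu)\sqrt{\log T}\le\epsilon:=T^{-\delta}a_j\sqrt T.$$

For $y\in\{\pm1\}^T$, use the losses $|u-a_jy_t|$. Let $W(y)=\mathbb E\sum_ty_t\bar y_t$, where $\bar y_t$ is $\hat y_t$ clipped to $[-a_j,a_j]$. Then $W$ has mean zero under uniform $y$, and
$$\mathbb ER_T(0)\ge-W(y),\qquad \mathbb ER_T(ca_j\phi_Q)\ge ca_j\sum_ty_t-W(y).$$
If $W(y)<-\epsilon$ for some $y$, the claim holds with $\sigma=s_1$.

Otherwise $W+\epsilon$ is nonnegative with mean $\epsilon$. For small $c'$, the event $\sum_ty_t\ge c'\sqrt{T\log T}$ has probability at least $T^{-\delta}$. It therefore contains some $y$ with $W(y)\le\epsilon T^\delta=a_j\sqrt T$. The function $ca_j\phi_Q$ lies in the unit ball of $B^s_{pq}$, so the claim holds with $\sigma=s$. ∎

## F Proof of Theorem 3

**Step 1: The lower bound (a).** Fix $j$ and $h$ as in the definition of $\Psi$. Colour each cube $2^{-j}(k+[0,1)^d)$ by $k$ modulo $3$. Some colour class $\mathcal C$ carries at least a fraction $3^{-d}$ of the sum. The sets $\{\phi_Q>0\}$, $Q\in\mathcal C$, are disjoint. Use them and their complement as the partition in Step 5 of Appendix B, with $\iota=-\sum_{Q\in\mathcal C}\phi_Q$.

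Applying (7) to $\{\phi_Q=1\}$ gives $\sigma_Q\ge\omega(\mu(Q))/2$. On the block following a block $b$ of the same part, $\phi_Q\le2\mu_b(\phi_Q)$. Treating the first block separately, we get
$$\mu(\phi_Q^2)\le\sigma_Q+2\sigma_Q^2.$$

Let $f_\xi=\sum_{Q\in\mathcal C}\tilde h_Q\operatorname{sign}(X(\phi_Q))\phi_Q$, where $\tilde h_Q=c\min(h_Q,1,1/\sigma_Q)$. Choose $c\le1/9$ small enough that $\|f_\xi\|_B\le L$. For the losses $(u-y_t)^2$, the learner's mean loss is at least $1$ per round. By (8), the mean regret is at least
$$\mathbb E\big[2X(f_\xi)-\mu(f_\xi^2)\big]\ge\sum_{Q\in\mathcal C}\tilde h_Q\sigma_Q\Big(\frac23-\tilde h_Q(1+2\sigma_Q)\Big)\ge\frac13\sum_{Q\in\mathcal C}\tilde h_Q\sigma_Q.$$
Since $\tilde h_Q\sigma_Q=c\min\{1,(1\wedge h_Q)\sigma_Q\}$, this proves (a).

**Step 2: A bias–variance bound.** We have $|z_t|\le1/8$, $|\lambda_t|\le1/2$ and $|\lambda_t'|,|\lambda_t''|\le1$. Assumption 1 implies $\ell_t(\chi(u))\le\ell_t(u)$. Concavity of $e^{-4\beta\ell_t}$ on $[-2,2]$ then gives
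$$4\beta\big(\ell_t(u)-\ell_t(\hat y_t)\big)\ge-\log(1-4z_t(u))\ge4\lambda_t(u).$$
Thus $\beta R_T(f)\le-\sum_t\lambda_t(f(x_t))\le T$.

Next, $e^{-z-z^2}\le1-z$ for $|z|\le1/2$, and $z_t(h(x_t))$ has mean zero under $\pi_t$. Hence $\mathbb E_{\pi_1}e^{-\sum_t\lambda_t(h(x_t))}\le1$. By the Gibbs variational inequality, every law $\rho$ satisfies $-\mathbb E_\rho\sum_t\lambda_t(h(x_t))\le\mathrm{KL}(\rho\|\pi_1)$. Expanding $\lambda_t$ around $\mathbb E_\rho h(x_t)$ and taking expectations yields
$$\beta\,\mathbb ER_T(f)\le\mathrm{KL}(\rho\|\pi_1)+\int\mathrm{Var}_\rho(h)\,d\mu+\int1\wedge|\mathbb E_\rho h-f|\,d\mu.\tag{9}$$

**Step 3: An oracle inequality.** For a cube $Q$ of level $j_Q$ with $\mu(Q)>0$, put $l_Q=\lceil\log_4\mu(Q)\rceil$ and $u_Q=\theta_Q\sqrt{\mu(Q)}$. Fix $(j_0,l_0,k_0)$ and put $\varrho=2^{-k_0}$. We claim that for every finite set $\mathcal A$ of heavy cubes,
$$\begin{aligned}c\beta\,\mathbb ER_T(f)\le{}&\log(2+j_0+l_0+k_0)+\varrho\,4^{-l_0}T+\sum_{Q\notin\mathcal A}(1\wedge\theta_Q)\mu(Q)\\&+\sum_{Q\in\mathcal A}(1\wedge u_Q)\big(1+|j_Q-j_0|+|l_Q-l_0|+\log(1+u_Q/\varrho)\big).\end{aligned}\tag{10}$$

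Given the triple, let $\pi^j$ be the prior law of a level-$j$ coefficient. It is centred, and its variance $v_j$ satisfies $\sum_jv_j\le C\varrho4^{-l_0}$. Under $\rho$, fix the triple and draw the coefficients independently. Coefficients outside $\mathcal A$ keep their prior law.

For $Q\in\mathcal A$ we use Maurey's unbiased rounding. Write $j=j_Q$, $l=l_Q$ and $u=2^l|\theta_{Q,\alpha}|\le2u_Q$.

- If $u\le1$, use the law $(1-u)\pi^j+u\delta_x$ with $x=2^{-l}\operatorname{sign}\theta_{Q,\alpha}$. Its variance is at most $v_j+u4^{-l}$. Its density with respect to $\pi^j$ exceeds one only at $x$. With $\pi_x=\pi^j(\{x\})\ge c\varpi_{j,l}$, its divergence is at most $(\pi_x+u)\log(1+u/\pi_x)\le u+u\log(1+u/\pi_x)$.
- If $u>1$, round $\theta_{Q,\alpha}$ without bias to its two neighbours in $2^{-l}\mathbb Z$. The variance is at most $4^{-l}$, and the divergence is at most $\log(C(2+u)^4/\varpi_{j,l})$.

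In both cases the mean is $\theta_{Q,\alpha}$. The bias at $x$ is therefore at most $D\sum_{Q\notin\mathcal A,\,Q\ni x}\theta_Q$. Since $4^{-l}\mu(Q)\le1$, substitution in (9) proves (10).

**Step 4: Proof of (b).** Take $j_0=l_0=0$ and $k_0=\lceil\log_2T\rceil$. Let $\mathcal A$ consist of the heavy cubes of level at most $J=\lceil C\log T\rceil$. For $C$ large enough,
$$\sum_{j>J}\sum_{Q\in\mathcal D_j}\theta_Q\mu(Q)\le\sqrt T\,2^{-J(s-s_0)}\|\theta\|\,\Phi_{s_0,p,q}(\mu)\le1.\tag{11}$$
By (1), $u_Q\le CT^{2A}$ on $\mathcal A$. So the last bracket in (10) is at most $C\log T$. Each level $j\le J$ thus contributes at most $C\Psi(\mu,CL)\log T$. We conclude using $\Psi(\mu,CL)\le C\Psi(\mu,L)$ and $\Psi(\mu,L)\ge1$.

**Step 5: The upper bound in (c).** The bound $T/\beta$ was proved in Step 2, so assume $L_\kappa<T^\gamma$. Put $\bar\kappa=\kappa$ if $\gamma<1/p$, and $\bar\kappa=1$ otherwise. Set
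$$(M_0,\varrho)=\begin{cases}\big((L_\kappa^2T)^{1/(2\gamma+1)},\ 1\big)&\text{if }\gamma>1/2,\\ \big(T,\ L_\kappa T^{-\gamma}\big)&\text{if }\gamma<1/2.\end{cases}$$
Then $1\le M_0\le T$ and $L_\kappa\sqrt T=\varrho M_0^{\gamma+1/2}$. The target rate is $\varrho M_0$.

Choose the triple with $2^{j_0d}\asymp\bar\kappa M_0$, $4^{l_0}\asymp T/M_0$ and $2^{-k_0}\asymp\varrho$. Since $\varrho M_0\ge(\bar\kappa T)^c$, the first two terms of (10) are at most $C\varrho M_0$. Let $\mathcal A$ increase to the set of all heavy cubes. This is legitimate because $\sum_Q\theta_Q\mu(Q)<\infty$.

Define the cost of a heavy cube as $(1\wedge u_Q)(1+\log(1+u_Q/\varrho))$, and that of any other cube as $(1\wedge\theta_Q)\mu(Q)$. For $l\in\mathbb Z$, let $\mathcal G=\{Q\in\mathcal D_j:l_Q=l\}$. It suffices to prove that
$$\text{the total cost of }\mathcal G\ \le\ C\varrho M_0\,e^{-c(|j-j_0|+|l-l_0|)}.\tag{12}$$

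Put $N=2^{jd}$, $N'=4^{1-l}T$ and $M=\min(N,N')\ge|\mathcal G|$. If $\mathcal G$ is nonempty and the design is $\kappa$-smooth, then $N\le\kappa M$. So both factors of
$$\delta=\Big(\frac N{\bar\kappa M}\Big)^{1/p-\gamma}\Big(\frac M{N'}\Big)^{1/2}$$
are at most one. For $\gamma>1/p$ this needs no smoothness. Because $\gamma\ne1/p$,
$$|j-j_0|+|l-l_0|\le C\big(1+|\log(M/M_0)|+\log(1/\delta)\big).\tag{13}$$

On $\mathcal G$ we have $u_Q\le2\theta_Q\sqrt{T/N'}$. Also $\|\theta_j\|_p\le CLN^{1/p-\gamma}$. Hence
$$M^{-1/p}\|(u_Q)_{Q\in\mathcal G}\|_p\le C\varrho\,(M_0/M)^{\gamma+1/2}\delta.$$
For $0<\tau\le p$, Hölder's inequality gives
$$\sum_{Q\in\mathcal G}\varrho\,(u_Q/\varrho)^\tau\le C_\tau\,\varrho M_0\,(M/M_0)^{1-\tau(\gamma+1/2)}\delta^\tau.\tag{14}$$

*Case $\gamma>1/2$.* Each cost is at most $C_\tau u_Q^\tau$ for every $\tau\in(0,1]$. Apply (14) with $\tau=1$ if $M\ge M_0$, and with $\tau=1/(2\gamma+1)$ otherwise.

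*Case $\gamma<1/2$ and $l\ge0$.* Here $M\le4M_0$. Since $p>1$, we can fix $\tau\in(1,p]$ with $\tau(\gamma+1/2)<1$. Each cost is at most $C(u_Q+\varrho(u_Q/\varrho)^\tau)$. Apply (14) with the exponents $1$ and $\tau$.

*Case $\gamma<1/2$ and $l<0$.* Each cost is at most $2^lu_Q$, and $2^l\le\min(1,2\sqrt{M_0/M})$. By (14), the total cost is at most $C\varrho M_0\,\delta\min\{(M/M_0)^{1/2-\gamma},(M/M_0)^{-\gamma}\}$.

In each case, the total cost is at most $C\varrho M_0\,\delta^ce^{-c|\log(M/M_0)|}$. With (13), this proves (12).

**Step 6: The lower bound in (c).** Draw the inputs i.i.d. uniformly from a dyadic cube with volume in $[1/\bar\kappa,2^d/\bar\kappa)$. Split it into $M\le T$ equal dyadic subcubes, where $M\asymp M_0$ if $L_\kappa<T^\gamma$ and $M\asymp T$ otherwise. The choice $h_Q=cL_\kappa M^{-\gamma}$ on these subcubes is admissible in $\Psi$. Hence
$$\Psi(\mu,L)\ge M\min\{1,\ cL_\kappa\sqrt T\,M^{-\gamma-1/2}\}.$$
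This has the order claimed in (c), and (a) applies.

**Step 7: Computation.** Assume the hypothesis of (b), and take $J=\lceil C\log T\rceil$. Condition the prior on $j_0,l_0,k_0\le J$, condition $\zeta$ on $|\zeta|\le2^J$, and set $\varpi_{j,l}=0$ when $\max(j,l)>J$. By (11), Steps 4 and 5 need only the heavy cubes of level at most $J$. The truncation preserves the bounds on masses and variances used for these cubes, so both upper bounds remain valid.

Associate with each cube the polynomial obtained by summing its terms and those of its ancestors. The coefficients of this polynomial lie in $2^{-J}\mathbb Z$ and are at most $2^{CJ}$ in absolute value, so it takes at most $2^{CJ}$ values. Given the triple, these polynomials form a Markov chain on the dyadic tree of depth $J$. The weight $e^{-\sum_t\lambda_t(h(x_t))}$ factorizes over the leaves. Sum-product recursion on the tree therefore computes $\hat y_t$ in $2^{CJ}=T^{O(1)}$ operations. ∎
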